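\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\p}[1]{\mathbb{P}\left[{#1}\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{model}{Model}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{How small are the small worlds?\\ Sharp diameter bounds for evolving random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mehrabian proved that a generic preferential attachment process adding between $\ell$ and $u$ edges per step has diameter at most $4e(u/\ell)\log n+8eu+O(1)$, and he obtained logarithmic bounds for many network models. We improve these results in two ways. First, if the size of each step is chosen before its random edges are drawn, we reduce the bound to $4e\log n+4(e-1)\log(u/\ell)+O(1)$. The same argument gives $2e\log n+O(1)$ for preferential attachment with i.i.d.\ initial degrees of any distribution. Second, we find the true order of the diameter for the generalized linear preference model, the undirected Aiello--Chung--Lu model and, apart from one boundary case, the Cooper--Frieze model. It is $\log n$, $\log n/\log\log n$ or $\log\log n$, depending on the parameters. Whenever it is $\log n/\log\log n$ we also find the leading constant, which is one of $1/2$, $1$, $2$, $5/2$ and $3$.
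\end{abstract}

\section{Introduction}

Large networks tend to have short paths between all pairs of vertices, and a standard test of a network model is whether it reproduces this behaviour. In the classical preferential attachment graph, each step adds one vertex and a fixed number of edges, and the diameter is now known to first order. Models designed to fit data are less rigid. They let the initial degree vary, add edges between old vertices, or mix preferential with uniform attachment. Examples are the models of Aiello, Chung and Lu~\cite{acl}, Bu and Towsley~\cite{bt}, Cooper and Frieze~\cite{cf}, and Deijfen, van den Esker, van der Hofstad and Hooghiemstra~\cite{parid}.

Mehrabian~\cite{meh} bounded the diameters of all these models by comparing them with random recursive trees. His central result~\cite[Theorem~3.1]{meh} concerns a generic process that adds between $\ell$ and $u$ edges per step, and bounds its diameter after $n$ steps by
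\[
4e(u/\ell)\log n+8eu+O(1).
\]
The factor $u/\ell$ is costly. For random initial degrees it leads to a polylogarithmic bound even when the degrees have exponential tails. Moreover, \cite{meh} contains no lower bounds, so it leaves open when $\log n$ is the right order.

We address both points. Suppose that the number of edges in a step is fixed before the random choices of that step are made, as it is in each of the models above. Theorem~\ref{thm:generic} then replaces the factor $u/\ell$ by an additive term $4(e-1)\log(u/\ell)$ and removes the term $8eu$. For random initial degrees, Theorem~\ref{thm:parid} gives the bound $2e\log n+O(1)$ with no assumption on the tail.

Our main result, Theorem~\ref{thm:main}, concerns graphs grown by applying operations drawn independently from a finite list. Let $\gamma$ be the growth exponent of the degrees, so that a vertex born at time $s$ has expected degree about $(t/s)^\gamma$ at time $t$. Suppose that some operation connects two preferentially sampled vertices by a path, and that the shortest such path has length $\lambda\in\{1,2\}$. With
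\[
L=\frac{\log n}{\log\log n},
\]
the diameter is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
 & some operation attaches a new & no operation\\[-3pt]
 & vertex to a single sampled vertex & does so\\ \hline
$\gamma<1/2$ & $\Theta(\log n)$ & $\Theta(\log n)$\\
$\gamma=1/2$ & $(2+\lambda/2+o(1))L$ & $(\lambda/2+o(1))L$\\
$\gamma>1/2$ & $(2+o(1))L$ & $\Theta(\log\log n)$
\end{tabular}
\end{center}
Thus the logarithmic bound has the wrong order in four of the six cases. For example, let each step attach a new leaf preferentially with probability $p\in(0,1)$, and otherwise join two preferentially sampled vertices. The best bounds we know of in the literature are $L/3$ from below~\cite{ars} and $4e\log n+O(1)$ from above~\cite{meh}. We show that the diameter is $(2+o(1))L$ for every $p$.

\subsection{Our technique and outline of the paper}

In Section~\ref{sec:basic} we keep the edge trees of~\cite{meh} but analyse them differently. We follow the depth of a randomly sampled node and measure time by the logarithm of the total weight. On this clock the depth is dominated by a Poisson process, however uneven the steps are.

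Section~\ref{sec:templates} defines the general model and states the main theorem. In Section~\ref{sec:upper} we show that every vertex is close to a set of polylogarithmic total degree. When $\gamma>1/2$, any two such sets are within distance $O(\log\log n)$.

The critical case $\gamma=1/2$ is treated in Section~\ref{sec:critical}. Here neighbourhoods grow by a factor of about $\log^2 n$ every $\lambda$ steps. One logarithm comes from the spread of the degrees, and the other from the range of times at which a connection can be made. To separate the two, we cut the degrees at an intermediate time into equal pieces, called coins. The past and the future then define two graphs on the coins, glued together by a uniformly random bijection.

Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:named} applies the main theorem to the named models.

\subsection{Related work}

Consider the classical model with $d$ edges per vertex and attachment proportional to degree plus $\delta$. For $d=1$ the diameter is logarithmic, with a constant found by Pittel~\cite{pittel}. For $d\ge2$ and $\delta=0$, Bollob\'as and Riordan~\cite{br} obtained $(1+o(1))L$. For $d\ge2$ and $\delta\ne0$, the order is due to Dommers, van der Hofstad and Hooghiemstra~\cite{dhh}. The constant was found by Caravenna, Garavaglia and van der Hofstad~\cite{cgh} for $\delta<0$, and by Du, Gong, Li and Zhu~\cite{dglz}, building on~\cite{hz}, for $\delta>0$. In terms of our table, these results for $d\ge 2$ concern a single operation, in the right-hand column, with $\lambda=2$. We do not determine the constants in the $\Theta(\cdot)$ entries for our more general models.

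Alves, Ribeiro and Sanchis~\cite{ars} studied the example above with $p$ depending on time. Their lower bound covers constant $p$, but their upper bounds do not. Dereich, M\"onch and M\"orters~\cite{dmm2} found typical distances in the critical window of a different model, in which edges are only added at new vertices.

Several of our ingredients have precedents. Depths in weighted recursive trees with prescribed weights are well studied, and their representation as sums of Bernoulli variables is standard; see~\cite{bv,sen,ps}. Lemma~\ref{lem:product}(a) is a form of negative association~\cite{jp}. Climbing through layers of increasing degree goes back to Reittu and Norros~\cite{rn} and is used in~\cite{dhh,cgh}. Splitting the diameter into a local and a global part follows~\cite{cgh,dglz}. Our lower bounds adapt the path counting of~\cite{br,dhh}, its truncated version in~\cite{dmm1}, and the second moment count of isolated paths in~\cite{ars}.

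\subsection{Notation}

Graphs are undirected and may have loops and multiple edges. A loop adds two to the degree. The graph after $t$ steps is $G_t$, its vertex set is $V_t$, and $\F_t$ is the history up to that time. The initial graph $G_0$ is fixed, connected, and has at least one edge. An event holds \emph{a.a.s.}\ if its probability tends to one as $n\to\infty$. Positive constants $c$ and $C$ depend only on the model and may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. We write $\Po(x)$ for a Poisson variable of mean $x$. Logarithms are natural, and we omit rounding where it is immaterial.

We use the Chernoff bound in the following form. If each event in a sequence has conditional probability at least $p_i$ given the past, and $\mu=\sum p_i$, then fewer than $\mu/2$ of the events occur with probability at most $e^{-\mu/8}$.

\section{Basic technique}\label{sec:basic}

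\begin{lemma}\label{lem:forest}
Consider a growing forest $(T_t)$ whose nodes have positive weights. The nodes of the finite nonempty forest $T_0$ have depth $0$. In step $t$ the new nodes are first announced, together with their weights, which sum to $N_t>0$. At most one of them is marked. Each new node then receives a parent in $T_{t-1}$. Given the past and the announcement, each parent is distributed proportionally to weight; different parents may be correlated. Let $m_t$ be the total weight of $T_t$.
\begin{enumerate}[(a)]
\item If $R=R(n)\ge1$ and a.a.s.\ $m_n\le Rn\,m_1$, then a.a.s.\ all marked nodes of $T_n$ have depth at most $e\log n+(e-1)\log R+O(1)$.
\item If the $N_t$ are exchangeable and are all announced at time $0$, then a.a.s.\ all marked nodes of $T_n$ have depth at most $e\log n+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $g$, let $\mu_t(g)$ be the weighted average of $g(\text{depth})$ over $T_t$. Put $\beta_t=N_t/m_t$. Given the past and the announcement of step $t$, the expectation of $\mu_t(g)$ is
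\begin{equation}\label{eq:rec}
(1-\beta_t)\,\mu_{t-1}(g)+\beta_t\,\mu_{t-1}\big(g(\cdot+1)\big).
\end{equation}
Given $\F_t$, step $t+1$ produces a marked node of depth greater than $h$ with probability at most $\mu_t(\mathbf 1_{\ge h})$. Note also that a Bernoulli variable of mean $1-e^{-x}$ is stochastically smaller than $\Po(x)$.

(a) Put $\Lambda=\log(Rn)$, $h=\lceil\log n+(e-1)\Lambda\rceil$ and $x_t=\Lambda-\log(m_t/m_1)$. For $x\ge0$ let $g_x(j)=\p{j+\Po(x)\ge h}$. Set $\Phi_t=\mu_t(g_{x_t})$ if $x_t\ge0$, and $\Phi_t=0$ otherwise. The announcement of step $t$ determines $x_t$, and $\beta_t=1-e^{-(x_{t-1}-x_t)}$ for $t\ge2$. So \eqref{eq:rec} shows that $(\Phi_t)_{t\ge1}$ is a supermartingale. Also $\Phi_1\le g_\Lambda(1)$, and $\mu_t(\mathbf 1_{\ge h})\le\Phi_t$ whenever $x_t\ge0$. Therefore the probability that $m_n\le Rnm_1$ and some marked node has depth greater than $h$ is at most
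\begin{equation}\label{eq:tail}
n\,\p{\Po(\Lambda)\ge h-1}
=n\sum_{j\ge h-1}e^{(e-1)\Lambda-j}\,\p{\Po(e\Lambda)=j}
\le\frac{Cn\,e^{(e-1)\Lambda-h}}{\sqrt\Lambda}=o(1).
\end{equation}

(b) Let $S_r=N_1+\dots+N_r$. Given $(N_r)$, let $J_1,J_2,\dots$ be independent Bernoulli variables with means $N_r/S_r\ge\beta_r$. By \eqref{eq:rec}, $\E\mu_t(\mathbf 1_{\ge h})\le\p{J_1+\dots+J_n\ge h}$ for $t\le n$. For $r_1<\dots<r_k$ we have
\[
\E\prod_{i=1}^k\frac{N_{r_i}}{S_{r_i}}=\prod_{i=1}^k\frac1{r_i}.
\]
Indeed, averaging over the permutations of $N_1,\dots,N_{r_1}$ turns the first factor into $1/r_1$ and leaves the others unchanged, and this can be repeated. So, unconditionally, the $J_r$ are independent with means $1/r$. Their sum is stochastically smaller than $1+\Po(\log n)$, and \eqref{eq:tail} applies with $R=1$.
\end{proof}

The next model is~\cite[Model~3.1]{meh}, with the order of the choices within a step specified.

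\begin{model}\label{mod:generic}
In step $t$, nonnegative integers $A_t,B_t$ with $A_t+B_t\ge1$ are chosen first, in any way that depends on the past. Then uniformly random edges of $G_{t-1}$ are drawn: one if $A_t>0$, and $B_t$ further ones. If $A_t>0$, a vertex is born with $A_t$ incident edges. One of these goes to an endpoint of the first drawn edge, and the others are unrestricted. For each of the $B_t$ further drawn edges, an edge is added between one of its endpoints and any vertex of $G_{t-1}$. All unspecified choices may be made by an adversary.
\end{model}

\begin{theorem}\label{thm:generic}
In Model~\ref{mod:generic}, suppose that $\ell\le A_t+B_t\le u$ for all $t\le n$, where $\ell=\ell(n)$ and $u=u(n)$ are positive. Then a.a.s.\ the diameter of $G_n$ is at most
\[
4e\log n+4(e-1)\log(u/\ell)+O(1).
\]
If instead each pair $(A_t,B_t)$ is drawn from a fixed distribution, independently of the past, then a.a.s.\ the diameter is at most $4e\log n+O(1)$, whatever that distribution is.
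\end{theorem}

\begin{proof}
We use the edge tree of~\cite{meh}. The nodes are the edges of $G_t$, all with weight one. The $A_t$ edges at the new vertex have the first drawn edge as their parent, and one of them is marked. Each of the other $B_t$ new edges has its own drawn edge as its parent.

Both endpoints of a new edge are within distance two of an endpoint of its parent. By induction, both endpoints of an edge of depth $h$ are within distance $2h$ of $V_0$. Every vertex outside $V_0$ lies on a marked edge. Hence the diameter is at most four times the largest depth of a marked node, plus $O(1)$.

Under the first hypothesis $m_1\ge\ell$ and $m_n\le m_1+(n-1)u\le(u/\ell)nm_1$, so Lemma~\ref{lem:forest}(a) applies with $R=u/\ell$. Under the second hypothesis the pairs can be generated in advance, and Lemma~\ref{lem:forest}(b) applies.
\end{proof}

\begin{remark}
In~\cite{meh}, $A_t$ may also depend on the edge drawn in step $t$. Our bound is false in that generality. Take $\ell=1$, $u=n$ and $B_t=0$, and in the first step create a vertex with $n-1$ loops. Afterwards, if the drawn edge is a loop at the latest such vertex, attach to it another vertex with $n-1$ loops; otherwise put $A_t=1$. After $k$ successes the next one takes $O(k)$ steps in expectation, so a.a.s.\ the diameter exceeds $n^{1/3}$.
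\end{remark}

\begin{model}[Random initial degrees~\cite{parid}]\label{mod:parid}
Let $X_1,X_2,\dots$ be i.i.d.\ positive integers. Let $\delta$ be a real number such that $X_1+\delta>0$ almost surely and $\deg(v)+\delta>0$ for all $v\in V_0$. In step $t$ a new vertex is joined to $X_t$ vertices of $G_{t-1}$, sampled independently with probability proportional to degree plus $\delta$.
\end{model}

\begin{theorem}\label{thm:parid}
A.a.s.\ the diameter of $G_n$ in Model~\ref{mod:parid} is at most $2e\log n+O(1)$.
\end{theorem}

\begin{proof}
We build a forest in which each node is owned by a vertex, and the nodes owned by $v$ have total weight $\deg(v)+\delta$. Initially each vertex owns one node. In step $t$, sample $X_t$ nodes proportionally to weight and join the new vertex to their owners. Give each sampled node a child of weight one with the same owner. Also give the first sampled node a marked child of weight $X_t+\delta$, owned by the new vertex.

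The owners of a node and of its parent are equal or adjacent. So the distance from a vertex to $V_0$ is at most the depth of its marked node. The weights $N_t=2X_t+\delta$ are i.i.d., and Lemma~\ref{lem:forest}(b) finishes the proof.
\end{proof}

The earlier bound~\cite[Theorem~3.4]{meh} requires $\delta$ to be positive and rational, and is polylogarithmic for exponential tails. No constant smaller than $2e$ works for all $\delta$. Indeed, for $X_t=1$ the diameter is asymptotic to $\frac{2(1+\delta)}{(2+\delta)\theta}\log n$, where $\theta+(1+\delta)(1+\log\theta)=0$ (see~\cite{pittel} and~\cite[Section~1.1]{dglz}), and this constant tends to $2e$ as $\delta\to\infty$.

\section{Mixing several operations: templates and tokens}\label{sec:templates}

\begin{definition}[template]
A \emph{template} is a finite nonempty multigraph without isolated vertices. Its vertices are called \emph{positions}. At most one position is \emph{new}. The others are \emph{slots}, and each slot is either \emph{preferential} or \emph{uniform}. A new position must be adjacent to at least one slot, and the slots adjacent to it have no other neighbours. The template is \emph{pendant} if it has a new position adjacent to exactly one slot.
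\end{definition}

\begin{model}\label{mod:template}
Fix finitely many templates, at least one of which has a new position, and give each a positive probability. Fix a real $\delta$ such that degree plus $\delta$ is positive for all vertices of $G_0$ and all new positions. The \emph{weight} of a vertex is $w_t(v)=\deg_{G_t}(v)+\delta$.

In step $t$ a template $H_t$ is drawn, independently of the past. Its slots are filled independently with vertices of $G_{t-1}$. A preferential slot is filled proportionally to $w_{t-1}$, and a uniform slot is filled uniformly. The new position, if there is one, is filled with a new vertex. Then the edges of $H_t$ are added to the graph.
\end{model}

We write $w_t(S)=\sum_{v\in S}w_t(v)$ and $W_t=w_t(V_t)$. Three parameters govern the diameter.

\begin{definition}[$\gamma,\lambda,\chi$]
Let $a_t$ be the total degree of the preferential slots of $H_t$, and let $b_t=W_t-W_{t-1}$, which is also determined by $H_t$. Put $\gamma=\E a_1/\E b_1\in[0,1)$. Let $\lambda\in\{1,2,\dots,\infty\}$ be the least distance between two distinct preferential slots within a template. Put $\chi=1$ if some template is pendant, and $\chi=0$ otherwise.
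\end{definition}

\begin{theorem}\label{thm:main}
In Model~\ref{mod:template} the following statements hold a.a.s.
\begin{enumerate}[(a)]
\item The diameter of $G_n$ is $O(\log n)$. It is $\Theta(\log n)$ if $\gamma<1/2$, or if no template has two slots in the same component.
\item If $\gamma=1/2$ and $\lambda\le2$, the diameter is $(2\chi+\lambda/2+o(1))L$.
\item If $\gamma>1/2$ and $\lambda\le2$, the diameter is $(2+o(1))L$ when $\chi=1$, and $\Theta(\log\log n)$ when $\chi=0$.
\end{enumerate}
\end{theorem}

If all slots are preferential, these cases are exhaustive, because a component with two slots contains two slots at distance at most two.

\subsection{Fixing the templates}

By Hoeffding's inequality and the Borel--Cantelli lemma, there is almost surely a $t_0$ such that, for $t\ge t_0$, the number of occurrences of each template among $H_1,\dots,H_t$ is within $t^{2/3}$ of its mean. \emph{From now on we condition on such a sequence $(H_t)$.} By dominated convergence, it suffices to prove the theorem under this conditioning. The constants $c,C$ do not depend on the sequence, and we write $O_*(\cdot)$ when a constant may depend on it.

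Now $V_t$ and $W_t$ are deterministic. We identify each vertex with its birth time, and in estimates we give all vertices of $G_0$ the label $1$. After increasing $t_0$, for $t\ge t_0$ we have $W_t\asymp|V_t|\asymp t$, and each template occurs at least $ct$ times in $(t,2t]$. Moreover $W_t=t\,\E b_1+O(t^{2/3})$ and $\sum_{r\le t}a_r=t\,\E a_1+O(t^{2/3})$. Summation by parts gives
\begin{equation}\label{eq:Pi}
\Pi(s,t):=\prod_{s<r\le t}\Big(1+\frac{a_r}{W_{r-1}}\Big)\asymp(t/s)^\gamma\qquad(t_0\le s\le t).
\end{equation}

Weights are at least $c$ and have bounded increments. So for a fixed vertex and $r>t_0$,
\begin{align*}
0\le\E[w_r\mid\F_{r-1}]-(1+a_r/W_{r-1})\,w_{r-1}&\le C/r,\\
\E[w_r^2\mid\F_{r-1}]-(1+a_r/W_{r-1})^2w_{r-1}^2&\le Cw_{r-1}/r.
\end{align*}
Suppose that $\gamma>0$, so that $\sum_{r>s}1/(r\Pi(s,r))\le C$. Dividing the two lines by $\Pi(s,r)$ and $\Pi(s,r)^2$ respectively and summing, we obtain, for $t_0\le s\le t$ and $v\in V_s$,
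\begin{equation}\label{eq:mom}
\E[w_t(v)\mid\F_s]\asymp w_s(v)(t/s)^\gamma,\qquad
\E[w_t(v)^2\mid\F_s]\le Cw_s(v)^2(t/s)^{2\gamma}.
\end{equation}
If $\gamma=0$ there are no preferential slots, and \eqref{eq:mom} will not be needed.

\subsection{Two estimates}

We regard positions of different steps as distinct. For a position $\sigma$ of step $t$ and a vertex $v\le t$, put
\[
q(\sigma,v)=\begin{cases}
v^{-\gamma}t^{\gamma-1}&\text{if $\sigma$ is a preferential slot},\\
1/t&\text{if $\sigma$ is a uniform slot},\\
\mathbf 1_{v=t}&\text{if $\sigma$ is new},
\end{cases}
\]
and put $q(\sigma,v)=0$ for $v>t$. Then $\sum_vq(\sigma,v)\le C$, and $q(\sigma,v)\le v^{-\gamma}t^{\gamma-1}$ for every slot. Let $I_{\sigma,v}$ be the indicator that $v$ fills $\sigma$.

\begin{lemma}\label{lem:product}
Let $v_1,\dots,v_k$ be distinct vertices.
\begin{enumerate}[(a)]
\item If each event $E_i$ is an increasing function of finitely many of the indicators $I_{\sigma,v_i}$, then $\p{\bigcap_iE_i}\le\prod_i\p{E_i}$.
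\item If each $\Sigma_i$ is a set of at most two positions, then the probability that $v_i$ fills all of $\Sigma_i$ for every $i$ is $O_*(C^k)\prod_i\prod_{\sigma\in\Sigma_i}q(\sigma,v_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reveal the slots one at a time in chronological order. The conditional probability that $v_i$ fills the next slot is a nondecreasing function of the earlier indicators of $v_i$ alone. By the monotone coupling, the conditional probability $g_i$ of $E_i$ is also a nondecreasing function of these indicators. So revealing a slot $\sigma$ changes $g_i$ to $\alpha_i+\beta_iI_{\sigma,v_i}$, where $\alpha_i,\beta_i\ge0$ are known beforehand. Let $p_i$ be the conditional mean of $I_{\sigma,v_i}$. At most one of these indicators equals one, so the conditional mean of the new product is
\[
\prod_i\alpha_i+\sum_i\beta_ip_i\prod_{j\ne i}\alpha_j\le\prod_i(\alpha_i+\beta_ip_i)=\prod_ig_i.
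\]
Thus $\prod_ig_i$ is a supermartingale, which proves (a).

(b) By (a) it suffices to consider one vertex $v$, and new positions can be ignored since they are filled deterministically. Let $v\ge t_0$. For one slot the bound follows from \eqref{eq:mom}. Now take slots $\sigma,\sigma'$ of steps $t\le t'$. Given $\F_{t-1}$, the vertex fills $\sigma$ with probability at most $Cw_{t-1}(v)/t$ or $C/t$, according to the type of $\sigma$. Suppose that it does. Since $w_t(v)\le Cw_{t-1}(v)$, \eqref{eq:mom} shows that it then fills $\sigma'$ with probability at most $Cw_{t-1}(v)t^{-\gamma}(t')^{\gamma-1}$ or $C/t'$, according to the type of $\sigma'$. Multiplying and applying \eqref{eq:mom} again gives $Cq(\sigma,v)q(\sigma',v)$. The finitely many vertices $v<t_0$ satisfy the same bounds with a constant depending on $(H_t)$.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $\gamma>0$. With probability tending to one as $t\to\infty$, for every $x\in[1,t^\gamma/\log t]$ at least $ctx^{-1/\gamma}$ vertices have $w_t\ge x$.
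\end{lemma}

\begin{proof}
By \eqref{eq:mom} and the Paley--Zygmund inequality, a vertex $v\in[t_0,t]$ has $w_t(v)\ge c(t/v)^\gamma$ with probability at least $c$. So the number of vertices with $w_t\ge x$ has mean $\mu\ge ctx^{-1/\gamma}$. Its variance is at most $\mu$ by Lemma~\ref{lem:product}(a). Hence it is below $\mu/2$ with probability at most $Cx^{1/\gamma}/t$. Sum this over the powers of two $x\le2t^\gamma/\log t$, and use monotonicity in $x$.
\end{proof}

\subsection{Tokens}

The forest in the proof of Theorem~\ref{thm:parid} has the following counterpart. Each vertex is born with a \emph{native token}, whose weight is the initial weight of the vertex. Each slot is also a token, whose weight is its degree in the template. Every slot has a \emph{pointer} to a token from an earlier step or from $G_0$. A preferential slot points to a token chosen proportionally to weight, and a uniform slot points to a uniformly random native token.

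Following pointers from a slot leads to the native token of some vertex, and this vertex fills the slot. The tokens leading to $v$ have total weight $w_t(v)$, so this generates Model~\ref{mod:template}. Given the templates, \emph{all pointers are independent}.

\section{Upper bounds: chains and layers}\label{sec:upper}

For each new position fix one adjacent slot, and call the vertex filling it the \emph{parent} of the new vertex. A \emph{chain} is a sequence $v_0,\dots,v_k$ in which each vertex is the parent of the previous one. By Lemma~\ref{lem:product}(b), a given sequence is a chain with probability
\begin{equation}\label{eq:chain}
O_*(C^k)\prod_{i<k}v_{i+1}^{-\gamma}v_i^{\gamma-1}=O_*(C^k)\,(v_0/v_k)^\gamma\prod_{i<k}\frac1{v_i}.
\end{equation}

\begin{lemma}\label{lem:chain}
A.a.s.\ every vertex of $G_n$ is within distance $C\log n$ of $V_1$, and within distance $(1+o(1))L$ of $V_s$ for $s=n\exp(-(\log\log n)^2)$.
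\end{lemma}

\begin{proof}
If a vertex is at distance at least $k$ from $V_s$, it starts a chain with $v_0>\dots>v_{k-1}>s$. Since $\sum_{v_k\le v_0}(v_0/v_k)^\gamma\le Cn$, the expected number of such chains is
\[
O_*(n)\,\frac{\big(C(1+\log(n/s))\big)^k}{k!}.
\]
For $s=1$ this tends to zero when $k$ is a large enough multiple of $\log n$. For the other value of $s$ it equals $n^{-\eps+o(1)}$ when $k=(1+\eps)L$.
\end{proof}

This proves the upper bound in Theorem~\ref{thm:main}(a). In the rest of this section and in the next, $m=\lfloor n/4\rfloor$.

\begin{lemma}\label{lem:local}
Let $\gamma>0$ and fix $A\ge1$. There is a family $\mathcal S$ of at most $|V_m|$ subsets of $V_m$, determined by $G_m$ and each satisfying $w_m(S)\ge\log^An$, with the following property. A.a.s., for every vertex $v$ of $G_n$, some $S\in\mathcal S$ lies entirely within distance $r$ of $v$. Here $r=(1+o(1))L$ if $\chi=1$, and $r=O(\log\log n)$ if $\chi=0$.
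\end{lemma}

\begin{proof}
Call a set \emph{heavy} if its weight at time $m$ is at least $\log^An$. The family $\mathcal S$ will consist of the heavy balls of $G_m$ of a certain radius. We first prove a claim.

\smallskip
\emph{Claim.} Suppose that $n^{2/3}\le s\le n\exp(-(\log\log n)^2)$, $j\le\log n$ and $j\log(n/s)/\log n\to\infty$. Then a.a.s.\ all balls of radius $j$ in $G_s$ are heavy.

\smallskip
Condition on $\F_s$ and fix such a ball $S$. It has at least $j$ vertices, because $G_s$ is connected. A preferential slot of a step $t>s$ is filled from $S$ with conditional probability at least $cj/t$. Over the steps in $(s,\sqrt{sm}\,]$ these bounds sum to at least $cj\log(n/s)$. By the Chernoff bound, with probability $1-o(n^{-2})$ the weight of $S$ at time $\sqrt{sm}$ exceeds any fixed multiple of $\log n$.

If $S$ has weight $y$ at time $t$, the Chernoff bound also shows that it has weight at least $(1+c)y$ at time $2t$, except with probability $e^{-cy}$. Time doubles at least $c(\log\log n)^2$ times between $\sqrt{sm}$ and $m$. So $S$ is heavy with probability $1-o(1/n)$, and the claim follows by the union bound.

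\smallskip
\emph{The case $\chi=1$.} Apply the claim with $s=n\exp(-(\log\log n)^2)$ and $j=\log n/(\log\log n)^{3/2}$, and use balls of radius $j$. Since $j=o(L)$, Lemma~\ref{lem:chain} gives the result.

\smallskip
\emph{The case $\chi=0$.} Let $r_0=\lceil(A+3)\log_2\log n\rceil$ and $s\in\{n^{2/3},m\}$. Starting from a vertex $v>s$, we explore $r_0$ generations as follows. For each vertex of the current generation, take two slots adjacent to its new position, and follow their pointers until native tokens are reached. The vertices found form the next generation. The whole exploration \emph{stops} as soon as a pointer lands on a token created by time $s$; in that case $v$ is within distance $r_0$ of $V_s$.

Call a step \emph{touched} if it is the birth step of $v$ or a pointer has landed on one of its tokens. If a pointer lands in a step that was already touched, we call this a \emph{collision} and abandon the slot being traced. With this rule no pointer is examined twice.

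Each pointer lands on a native token with probability at least $c$. So with probability $1-o(1/n)$ at most $P=2^{r_0+1}\log^2n$ pointers are examined. Each of the first $P$ pointers is a collision with conditional probability at most $CP/s$. Two collisions therefore have probability at most $P^2(CP/s)^2=o(1/n)$. Hence, with probability $1-o(1/n)$, the exploration either stops or finds at least $2^{r_0-1}\ge\log^{A+2}n$ distinct vertices.

For $s=m$, each pointer stops the exploration with probability at least $c$, so the second alternative has probability $o(1/n)$. Thus a.a.s.\ every vertex of $G_n$ is within distance $r_0$ of $V_m$.

For $s=n^{2/3}$ we conclude that a.a.s.\ every ball of radius $r_0$ in $G_m$ either meets $V_s$ or has at least $\log^{A+2}n$ vertices. By the claim with $j=\log\log n$, a.a.s.\ all balls of radius $r_0+j$ in $G_m$ are heavy. We use these balls, and take $r=2r_0+j$.
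\end{proof}

Suppose that $\lambda\le2$, and fix a template and two of its preferential slots at distance $\lambda$. This template occurs at least $cn$ times in $(n/2,n]$. Hence, for $m\le s\le n/2$ and sets $S,T\subseteq V_s$ determined by $\F_s$,
\begin{equation}\label{eq:link}
\p{\dist_{G_n}(S,T)>2\mid\F_s}\le\exp\big(-c\,w_s(S)w_s(T)/n\big).
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}(c)]
Since $\gamma>1/2$, we can choose $\beta>1$ such that $\eta=1-\beta(1-\gamma)/\gamma$ is positive. Apply Lemma~\ref{lem:local} with $A=2/\eta$. Put
\[
X=m^\gamma/\log m,\qquad y_0=\log^An,\qquad y_{i+1}=\min\{y_i^\beta,X\},\qquad U_i=\{v:w_m(v)\ge y_i\}.
\]
Then $y_k=X$ for some $k=O(\log\log n)$.

Condition on a history $\F_m$ satisfying Lemma~\ref{lem:heavy}. Then $w_m(U_{i+1})\ge cn\,y_{i+1}^{1-1/\gamma}\ge cn\,y_i^{\eta-1}$. By \eqref{eq:link}, a set of weight at least $y_i$ is within distance two of $U_{i+1}$, except with probability $\exp(-cy_i^\eta)\le\exp(-c\log^2n)$. We apply this to each member of $\mathcal S$ with $i=0$, and to each vertex of $U_i$ for $1\le i<k$. Since $X^2/n\ge\log^2n$, \eqref{eq:link} also shows that a.a.s.\ any two vertices of $U_k$ are within distance two. So a.a.s.\ the diameter is at most $2r+4k+2$, with $r$ as in Lemma~\ref{lem:local}.
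\end{proof}

\section{The critical case: coins}\label{sec:critical}

We first show that two graphs glued together at random have expanding neighbourhoods.

\begin{lemma}\label{lem:glue}
Let $\Gamma_1$ and $\Gamma_2$ be simple graphs, each with $N\le Cn$ nodes and maximum degree at most $\Delta$, where $\Delta\ge\log n$. Suppose that their average degrees are at least $d_1\ge c$ and $d_2\ge c$, with $d_1d_2\ge8$. Identify their node sets by a uniformly random bijection, and fix a set $S$ of at least $\Delta^4$ nodes of $\Gamma_1$. With probability $1-o(n^{-2})$, for every $k\ge0$, at least
\[
\min\big\{|S|(d_1d_2/4)^k,\ N/\Delta^4\big\}
\]
nodes can be reached from $S$ using at most $k$ edges of $\Gamma_2$ and any number of edges of $\Gamma_1$.
\end{lemma}

\begin{proof}
We expose the bijection gradually, and call a node \emph{free} if its partner has not been exposed. Suppose that at most $4N/\Delta^3$ pairs have been exposed. Let $X$ be a set of free nodes in one graph, with $c\Delta^4\le|X|\le N/\Delta^3$, and let $\Gamma_i$ be the other graph. Expose the partners of $X$. They form a uniformly random $|X|$-subset $R$ of the free nodes of $\Gamma_i$. Let $X'$ be the set of nodes of $\Gamma_i$ that remain free and have a neighbour in $R$.

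A given free node lies in $R$ with probability $p=(1+o(1))|X|/N=o(1/\Delta)$, and two given nodes both do so with probability at most $p^2$. So a free node with $j$ free neighbours lies in $X'$ with probability at least
\[
jp-\tbinom j2p^2-jp^2=(1-o(1))jp.
\]
Only $o(N)$ edges had an endpoint that was not free, so $\E|X'|\ge(1-o(1))d_i|X|$. Replacing one element of $R$ changes $|X'|$ by at most $2\Delta+2$. Azuma's inequality, applied as the elements of $R$ are drawn one at a time, gives
\[
\p{|X'|<d_i|X|/2}\le\exp(-c|X|/\Delta^2)\le\exp(-c\log^2n).
\]

Start with $X=S$ and apply this step to the two graphs alternately, each time keeping exactly $\lceil d_i|X|/2\rceil$ nodes of $X'$ as the next set $X$. Two consecutive steps use one edge of $\Gamma_2$ and multiply the size by at least $d_1d_2/4\ge2$. Stop when the set in $\Gamma_1$ has at least $N/\Delta^4$ nodes. Since $c\le d_i\le\Delta$ and the sizes grow geometrically, the assumptions on $|X|$ and on the number of exposed pairs hold until then. There are $O(\log n)$ steps, so the union bound completes the proof.
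\end{proof}

\begin{lemma}\label{lem:expand}
Let $\gamma=1/2$ and $\lambda\le2$. There is a constant $B>0$ for which the following holds. Let $s=n^{1-o(1)}$, $2s\le t\le n$ and $\Delta=\lceil(t/s)^B\log n\rceil$. Let $\mathcal S$ be a family of at most $Cn$ subsets of $V_s$, determined by $\F_s$, each with $w_s(S)\ge2\Delta^4$. A.a.s., for all $S\in\mathcal S$ and $k\ge0$, the vertices of $V_s$ within distance $\lambda k$ of $S$ in $G_t$ have total $w_s$-weight at least
\[
c\min\Big\{w_s(S)\big(c\log\Delta\,\log(t/s)\big)^k,\ s/\Delta^4\Big\}.
\]
\end{lemma}

\begin{proof}
Condition on a history $\F_s$ satisfying Lemma~\ref{lem:heavy}. Fix a constant $\kappa\in(0,1]$ that is at most the least possible weight of a vertex. Replace the tokens of each $v\in V_s$ by $\lfloor w_s(v)/\kappa\rfloor$ \emph{coins} of weight $\kappa$ and one remainder. The coins carry at least half of the weight of $v$, and their total number is $N\asymp s$.

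After time $s$, a preferential slot points to a coin, a remainder or a later token, proportionally to weight. A uniform slot chooses its vertex directly. The \emph{family} of a coin consists of the coin and all the slots whose pointers lead to it. These slots are filled by the owner of the coin. We now define two graphs on the coins.

\smallskip
\emph{The graph $\Gamma_1$.} For each vertex, form a clique on $\Delta$ of its coins, or on all of them if it has fewer. Since $\Delta=n^{o(1)}$, Lemma~\ref{lem:heavy} shows that the number of edges is at least
\[
c\sum_{1\le j\le\log_2\Delta}4^j\,\big|\{v:w_s(v)\ge2^j\}\big|\ge cs\log\Delta.
\]

\emph{The graph $\Gamma_2$.} Consider a step in $(s,t]$ that uses the template fixed before \eqref{eq:link}. If its two chosen slots belong to the families of coins $x$ and $x'$, we record a \emph{link} $xx'$. The owners of $x$ and $x'$ are then within distance $\lambda$ in $G_t$. Let $y_r(x)$ be the weight of the family of $x$ at time $r$. The number of links at $x$ by time $r$ is at most $y_r(x)$. To obtain $\Gamma_2$, delete loops, repeated links, and all links at coins with $y_t(x)>\Delta$. We show that a.a.s.\ $\Gamma_2$ has at least $cs\log(t/s)$ edges.

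Let $Y_r=\sum_xy_r(x)$. Then $Y_r/\Pi(s,r)$ is a martingale starting from $Y_s\asymp s$. Its variance is at most
\[
\sum_{r>s}\frac{C\,\E Y_{r-1}}{r\,\Pi(s,r)^2}\le CY_s\sum_{r>s}\frac1{r\,\Pi(s,r)}\le CY_s.
\]
By Kolmogorov's inequality and \eqref{eq:Pi}, a.a.s.\ $Y_r\ge c\sqrt{sr}$ for all $r\in[s,t]$. While this holds, a step $r$ using the chosen template creates a link with probability $(Y_{r-1}/W_{r-1})^2\ge cs/r$. By the Chernoff bound, a.a.s.\ there are at least $cs\log(t/s)$ links.

In step $r$, a family of weight $y\ge\kappa$ grows with probability at most $Cy/r$, and then $y^3$ increases by at most $Cy^2$. Hence $\E y_r(x)^3\le(t/s)^B$ for all $r\le t$, for a suitable constant $B$. The expected number of links at coins with $y_t(x)>\Delta$ is therefore at most $N(t/s)^B/\Delta^2=o(s)$.

Write $y_x=y_{r-1}(x)$, and write $x\sim x'$ if these coins are linked before step $r$. The conditional probability that step $r$ creates a loop or a repeated link is at most
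\[
\frac1{W_{r-1}^2}\Big(\sum_xy_x^2+\sum_x\sum_{x'\sim x}y_xy_{x'}\Big)\le\frac C{r^2}\sum_xy_x^3.
\]
Here we used $y_xy_{x'}\le(y_x^2+y_{x'}^2)/2$ and the fact that $x$ has at most $y_x$ links. So the expected number of such steps is at most $C(t/s)^B=o(s)$. By Markov's inequality, a.a.s.\ only $o(s)$ links are deleted, as required.

\smallskip
\emph{Gluing.} The graph $\Gamma_1$ is determined by $\F_s$. All coins have the same weight, so the conditional law of $\Gamma_2$ is invariant under permutations of the coins. We may therefore generate $\Gamma_2$ by taking a sample and relabelling it by an independent uniformly random bijection. Apply Lemma~\ref{lem:glue} to the set of coins of each $S\in\mathcal S$, with $d_1=c\log\Delta\to\infty$ and $d_2=c\log(t/s)$. An edge of $\Gamma_1$ joins coins with the same owner, and an edge of $\Gamma_2$ joins coins whose owners are within distance $\lambda$. The owners of any $j$ coins have weight at least $\kappa j$. The union bound over $\mathcal S$ gives the result.
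\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(b)]
Let $M=\log n/(\log\log n)^2$. Then $M=o(L)$ and $\log M=(1+o(1))\log\log n$.

First take $t=m$ and $s=me^{-M}$. By Lemma~\ref{lem:heavy}, a.a.s.\ there is a vertex $z$ with $w_s(z)\ge\sqrt s/\log s=n^{1/2-o(1)}$. Apply Lemma~\ref{lem:expand} to the set $\{z\}$. The growth factor is at least $cM^2=(\log n)^{2-o(1)}$, so the minimum in that lemma equals its second term for some $k=(1/4+o(1))L$. Thus the ball $U$ of radius $(\lambda/4+o(1))L$ about $z$ in $G_m$ a.a.s.\ satisfies
\[
w_m(U)\ge ne^{-B'M},\qquad\text{where }B'=4B+2.
\]

Next take $s=m$ and $t=2m$, so that $\Delta=O(\log n)$. Apply Lemma~\ref{lem:expand} to the family $\mathcal S$ given by Lemma~\ref{lem:local} with $A=5$. The growth factor now tends to infinity. So a.a.s., for every $S\in\mathcal S$, the set $S^+$ of vertices within distance $\lambda\lceil2B'M\rceil$ of $S$ in $G_{2m}$ has weight at least $ce^{2B'M}$.

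Finally, apply \eqref{eq:link} at time $2m$. Each $S^+$ is within distance two of $U$, except with probability $\exp(-ce^{B'M})=o(1/n)$. So a.a.s.\ every vertex of $G_n$ is within distance
\[
r+O(M)+(\lambda/4+o(1))L=(\chi+\lambda/4+o(1))L
\]
of $z$. The diameter is at most twice this.
\end{proof}

\section{Lower bounds: segments and tentacles}\label{sec:lower}

\subsection{Counting paths}

All paths are self-avoiding. Each edge of $G_n$ outside $G_0$ comes from an edge of some $H_t$, so it uses one position for each of its endpoints. A vertex of a path is a \emph{junction} if it is an end of the path, if it is incident with a path edge from $G_0$, or if its two path edges use different positions for it. The junctions cut the path into \emph{segments}. Each segment is either an edge of $G_0$ or the image of a path in a single $H_t$, so it has bounded length. A segment is of \emph{type 2} if both of its end positions are preferential slots, and of \emph{type 1} otherwise. A segment of type 2 has length at least $\lambda$.

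Each vertex of a path fills at most two relevant positions, so Lemma~\ref{lem:product}(b) applies. Fix the ends $u\le v$ of a segment, and sum the product of the factors $q$ over all choices for that segment. Each interior vertex contributes $\sum_{v'}q(\sigma,v')\le C$, and a template contains at most $C$ paths. It remains to sum over the step $t\ge v$. For types 1 and 2 respectively, the result is at most
\[
K_1(u,v)=Cu^{-\gamma}v^{\gamma-1},\qquad K_2(u,v)=C(uv)^{-\gamma}\sum_{t=v}^nt^{2\gamma-2}.
\]
For $K_1$, note that an end at a new position forces $t=v$, while an end at a uniform slot gives at most $\sum_{t\ge v}u^{-\gamma}t^{\gamma-2}$. For an edge of $G_0$ the bound is trivial. Extend $K_1$ and $K_2$ symmetrically. Absorbing the factor $C^k$ of Lemma~\ref{lem:product}(b) into them, we find that the expected number of paths with junctions $u_0,\dots,u_j$ and segment types $\tau_1,\dots,\tau_j$ is
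\begin{equation}\label{eq:paths}
O_*(1)\prod_{i=1}^jK_{\tau_i}(u_{i-1},u_i).
\end{equation}
Put $K=K_1+K_2$. Let $u_0$ be the last vertex born by time $n$, so that $u_0>n/4$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}(a)]
Suppose that $\gamma<1/2$. Then $K\le CK_1$, and
\[
\sum_vK(u,v)v^{-1/2}\le Cu^{\gamma-1}\sum_{v\le u}v^{-\gamma-1/2}+Cu^{-\gamma}\sum_{v>u}v^{\gamma-3/2}\le Cu^{-1/2}.
\]
We iterate this inequality and use $1\le\sqrt{n/u_j}$ at the last junction. By \eqref{eq:paths}, the expected number of paths from $u_0$ with $j$ segments is $O_*(C^j)\sqrt{n/u_0}=O_*(C^j)$. So for a small constant $c$, the ball of radius $c\log n$ about $u_0$ has expected size $o(n)$. A.a.s.\ it is not the whole graph.

Suppose instead that no template has two slots in the same component. Then, ignoring loops and multiplicities, $G_n$ is $G_0$ with trees attached. So the distance from $u_0$ to $V_0$ is the length of the chain from $u_0$ to $V_0$. By \eqref{eq:chain}, this length equals $k$ with probability
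\[
O_*(C^k)\,n^{\gamma-1}\frac{(1+\log n)^{k-1}}{(k-1)!}.
\]
The sum over $k\le\eps\log n$ is at most $n^{\gamma-1+O(\eps\log(1/\eps))}$, which tends to zero for small $\eps$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(c) for $\chi=0$]
Put $x_u=(n/u)^\gamma$. Since $\gamma>1/2$, we have $K(u,v)\le Cx_ux_v/n$. For $y\ge1$,
\[
\frac1n\sum_{n/y\le u\le n}x_u^2\le Cy,\qquad\frac1n\sum_{u<n/y}x_u\le Cy^{\gamma-1}.
\]
Let $D=1+2/(1-\gamma)$ and $y_i=(\log n)^{D^i}$. Take $h=c\log\log n$, with $c$ so small that $y_h<n$. A path of length at most $h$ from $u_0$ to $V_0$ has a first junction $u_i$, with $1\le i\le h$, such that $u_i<n/y_i$. By \eqref{eq:paths}, the expected number of such initial pieces is at most
\[
\sum_{i\ge1}O_*(C^i)\,y_i^{\gamma-1}\prod_{1\le j<i}y_j\le\sum_{i\ge1}O_*(C^i)\,y_i^{-(1-\gamma)/2}=o(1).
\]
So a.a.s.\ $u_0$ is at distance more than $h$ from $V_0$.
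\end{proof}

Now let $\gamma=1/2$ and $\lambda\le2$. Then $K_1(u,v)\le C(uv)^{-1/2}$ and $K_2(u,v)\le C(uv)^{-1/2}\log n$. Summing over an interior junction contributes $\sum_v1/v\le C\log n$. Suppose that a path of length at most $h$ has $j_1$ segments of type 1 and $j_2$ of type 2. Then $j_1+\lambda j_2\le h$, and so $j_1+2j_2\le2h/\lambda$. There are at most $2^{h+1}$ sequences of types. Therefore, for distinct $u,v>n/4$, the sum of the products in \eqref{eq:paths} over all paths of length at most $h$ from $u$ to $v$ is at most
\begin{equation}\label{eq:crit}
n^{-1}C^h(\log n)^{2h/\lambda}.
\end{equation}
For $h=(1-\eps)\lambda L/2$ this is $n^{-\eps+o(1)}$. Applying it to the last two vertices born proves the lower bound in Theorem~\ref{thm:main}(b) for $\chi=0$.

\subsection{Tentacles}

Let $\chi=1$. Fix a pendant template and $\eps\in(0,1/3)$, and put $k=\lfloor(1-\eps)L\rfloor$. A \emph{tentacle} is a path $v_0v_1\dots v_k$ in $G_n$ with
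\[
n/4<v_0\le n/2<v_1<\dots<v_k,
\]
such that $v_{i-1}$ is the parent of $v_i$ for each $i\ge1$, and $\{v_1,\dots,v_k\}$ has no neighbour outside itself other than $v_0$, which is adjacent to $v_1$ only. We call $v_0$ its \emph{base} and $v_k$ its \emph{tip}.

\begin{lemma}\label{lem:tentacle}
A.a.s.\ $G_n$ contains two tentacles that are disjoint except possibly for their bases, and in which each $v_i$ with $i\ge1$ is born from the pendant template.
\end{lemma}

\begin{proof}
Consider a sequence $\xi=(v_1<\dots<v_k)$ of steps in $(n/2,n]$ that use the pendant template. Let $\sigma_i$ be the slot adjacent to the new position in step $v_i$. Let $E_\xi$ be the event that
\begin{enumerate}[(i)]
\item $\sigma_1$ points to the native token of a vertex born in $(n/4,n/2]$;
\item $\sigma_i$ points to the native token of $v_{i-1}$, for $2\le i\le k$; and
\item up to time $n$, no other slot points to any of $\sigma_2,\dots,\sigma_k$ or to a native token of $v_1,\dots,v_k$.
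\end{enumerate}
The slot $\sigma_i$ has no neighbour other than the new position, so $E_\xi$ produces a tentacle. Since pointers are independent,
\[
\p{E_\xi}\ge c\,(c/n)^{k-1}(1-Ck/n)^{Cn}.
\]
There are at least $(cn/k)^k$ sequences $\xi$. Hence the number $Z$ of events $E_\xi$ that occur satisfies $\E Z\ge n(c/k)^k=n^{\eps-o(1)}$.

On $E_\xi$, the set $\xi$ is a component of the subgraph induced by the vertices born after time $n/2$. So the events for distinct overlapping sequences are incompatible. Let $\xi$ and $\xi'$ be disjoint. Each slot other than their $2k$ designated slots must avoid two disjoint sets of tokens, which has probability of the form $1-x-x'\le(1-x)(1-x')$. For each designated slot, the product $\p{E_\xi}\p{E_{\xi'}}$ contains one extra factor, which is at least $1-Ck/n$. Therefore
\[
\p{E_\xi\cap E_{\xi'}}\le(1-Ck/n)^{-2k}\,\p{E_\xi}\p{E_{\xi'}}=(1+o(1))\,\p{E_\xi}\p{E_{\xi'}}.
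\]
By Chebyshev's inequality, a.a.s.\ $Z\ge2$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}(b) and (c) for $\chi=1$]
Take the two tentacles of Lemma~\ref{lem:tentacle}. A shortest path between their tips runs along both tentacles, so it has length at least $2k$. As $\eps$ is arbitrary, this proves (c).

For (b), put $h=(1-3\eps)\lambda L/2$, and suppose that the two bases are within distance $h$. Then $G_n$ contains a path made of three parts: a chain of length $k$, a possibly trivial path of length at most $h$, and a reversed chain of length $k$. All vertices of the two chains are born after time $n/4$.

We bound the expected number of such paths by Lemma~\ref{lem:product}(b). Each chain edge contributes at most $C/n$. Given its base, there are at most $n^k/k!$ choices for each chain. By \eqref{eq:crit}, the middle part contributes at most $n\,C^h(\log n)^{2h/\lambda}$ when summed over both bases; this also covers the case of equal bases. The expected number is thus at most
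\[
O_*(1)\Big(\frac{C^k}{k!}\Big)^2\,n\,C^h(\log n)^{2h/\lambda}
=n^{-2(1-\eps)+1+(1-3\eps)+o(1)}=n^{-\eps+o(1)}.
\]
So a.a.s.\ the tips are at distance more than $2k+h$. Letting $\eps\to0$ gives the bound $(2+\lambda/2-o(1))L$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{The named models}\label{sec:named}

We use the formulations in~\cite{meh}. In each case it only remains to compute $\gamma$, $\lambda$ and $\chi$.

\begin{model}[Generalized linear preference~\cite{bt}]\label{mod:glp}
Fix $d\ge1$, $p\in(0,1)$ and a real $\delta>-d$ for which the initial weights are positive. With probability $p$, a step joins a new vertex to $d$ preferentially sampled vertices. Otherwise it adds $d$ edges, all of whose endpoints are sampled preferentially.
\end{model}

\begin{theorem}
Let $\delta^*=2d(1-p)/p$. A.a.s.\ the diameter of $G_n$ in Model~\ref{mod:glp} is as follows.
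\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
&$\delta<\delta^*$&$\delta=\delta^*$&$\delta>\delta^*$\\ \hline
$d=1$&$(2+o(1))L$&$(5/2+o(1))L$&$\Theta(\log n)$\\
$d\ge2$&$\Theta(\log\log n)$&$(1/2+o(1))L$&$\Theta(\log n)$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Here $\gamma=(2-p)d/(2d+p\delta)$, which decreases in $\delta$ and equals $1/2$ at $\delta^*$. Also $\lambda=1$, and $\chi=1$ exactly when $d=1$. Apply Theorem~\ref{thm:main}.
\end{proof}

The example in the introduction is the case $d=1$, $\delta=0$.

\paragraph{Random initial degrees.}
In Model~\ref{mod:parid}, let $X_1$ be bounded and not identically one. Then $\gamma=\E X_1/(2\E X_1+\delta)$ and $\lambda=2$. If $\p{X_1=1}>0$, the diameter is a.a.s.\ $(2+o(1))L$ for $\delta<0$, $(3+o(1))L$ for $\delta=0$, and $\Theta(\log n)$ for $\delta>0$. If $\p{X_1=1}=0$, the three answers are $\Theta(\log\log n)$, $(1+o(1))L$ and $\Theta(\log n)$. So at $\delta=0$, any positive proportion of vertices of initial degree one, short of all of them, triples the diameter found in~\cite{br}.

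\paragraph{The Aiello--Chung--Lu model.}
In Model~D of~\cite{acl}, a step adds a vertex with $X\ge1$ preferential edges and $Y$ loops, together with $Z$ edges between preferentially sampled vertices. The triples $(X,Y,Z)$ are bounded and i.i.d., and $\delta=0$. Hence
\[
\gamma=\frac{\E(X+2Z)}{2\,\E(X+Y+Z)},
\]
so $\gamma-1/2$ has the sign of $\E Z-\E Y$. We have $\chi=1$ exactly when $\p{X=1}>0$. If $\p{Z>0}>0$ then $\lambda=1$. Otherwise $\lambda=2$, unless $X=1$ always, in which case the diameter is $\Theta(\log n)$ by Theorem~\ref{thm:main}(a). This settles all parameter values.

\paragraph{The Cooper--Frieze model.}
Here $\delta=0$, and a step adds a star with $X$ edges, where $X\ge1$ is bounded, i.i.d., and independent of the operation. The six operations of~\cite[Model~5.1]{meh} have the following probabilities, with $p_a+p_b>0$.
\begin{center}
\begin{tabular}{l|ccc}
centre of the star&new&uniform&preferential\\ \hline
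uniform leaves&$p_a$&$p_c$&$p_e$\\
preferential leaves&$p_b$&$p_d$&$p_f$
\end{tabular}
\end{center}
We find $\gamma=(p_b+p_d+p_e+2p_f)/2=(1+p_f-p_a-p_c)/2$, and $\chi=1$ exactly when $\p{X=1}>0$. If $p_f<p_a+p_c$, the diameter is a.a.s.\ $\Theta(\log n)$. If $p_f>p_a+p_c$, then $\lambda=1$ and Theorem~\ref{thm:main}(c) applies. If $p_f=p_a+p_c$, then Theorem~\ref{thm:main}(b) applies with $\lambda=1$ when $p_f>0$, and with $\lambda=2$ when $p_f=0$ and $\p{X\ge2}>0$.

There remains the case where $X=1$ always and $p_a=p_c=p_f=0$. If also $p_d=p_e=0$, the diameter is $\Theta(\log n)$ by Theorem~\ref{thm:main}(a). If $p_d+p_e>0$, our results only place it between $(2-o(1))L$ and $O(\log n)$, by Lemmas~\ref{lem:tentacle} and~\ref{lem:chain}.

\end{document}
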